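# Stability of critical statistics under non-Hermitian perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-Hermitian perturbations of an arbitrary Hermitian matrix. For independent perturbing elements of the order of the level spacing, we prove that the counting function of the real parts of the eigenvalues changes by an amount that depends only on the size of the unperturbed resolvent. Under mild conditions on the closed system, the level compressibility is therefore exactly preserved. For Gaussian perturbations and Gaussian decay channels of any strength, we determine all positive moments of every eigenvector component up to universal constants. It follows that at weak nonhermiticity all multifractal dimensions $D_q$, $q>0$, are preserved at energies where the spectrum has no large gaps. For the Anderson model with point contacts we prove that the compressibility and the information dimension are preserved.

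## 1 Introduction

Random matrices with complex eigenvalues go back to Ginibre [1] and are a standard tool in the theory of resonances [2]. When the imaginary parts of the eigenvalues are comparable with the level spacing one speaks of weak nonhermiticity [3]. Universality in this regime has been proved for several classes of ensembles [4], in all of which the Hermitian limit has Wigner–Dyson statistics.

A disordered system at the Anderson transition lies outside these classes. Its number variance grows linearly, $\Sigma^2(L)\simeq\chi L$, and its wave functions have nontrivial dimensions $D_q$ [5]. García-García, Nishigaki and Verbaarschot [6] constructed a non-Hermitian version of the critical ensemble of Moshe, Neuberger and Shapiro [7]. To lowest order in its temperature parameter, they found that $\chi$ is independent of the degree of nonhermiticity. Using a proposed relation between $\chi$ and $D_2$ [8], they predicted that the multifractal dimension of a physical system also survives a weak opening, for instance by leads.

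That argument concerns a single ensemble, whose eigenvectors are not multifractal. Moreover, the relation of [8] fails at strong multifractality [9], and the relation now conjectured is $\chi+D_1=1$ [10], with dimensions in units of the space dimension. Open multifractal systems have since been studied numerically [11], and stronger non-Hermitian disorder has been found to change the critical or fractal behavior [12].

Rigorous results for a general Hermitian part are of three kinds.

- Hall and Ho found the macroscopic eigenvalue density [13].
- Schatten-norm inequalities [14] bound the total displacement of the spectrum. In units of the spacing, the norms involved grow with the matrix size $n$.
- For Hermitian perturbations, local laws and Lorentzian eigenvector profiles are known [15]. The local laws hold up to factors $n^\epsilon$, whereas $\chi$ is defined by letting $n\to\infty$ at fixed $L$.

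We know of no earlier proof that $\chi$ or $D_q$ is stable. In this article we compare the open and the closed system directly, so that no solution of the closed system is needed and no relation between $\chi$ and $D_q$ is used.

Two starting points are taken from earlier work. The Kac–Rice formula for eigenpairs was developed by Fyodorov [16], and applied to the Hermitian Rosenzweig–Porter model by Fyodorov, Shcherbina and Shcherbina [17]. Locating eigenvalues through a normalized characteristic polynomial follows [18], where this is done on the macroscopic scale.

The models are defined in section 2. Section 3 treats wave functions at arbitrary nonhermiticity, and section 4 treats weak nonhermiticity. The number variance is obtained in section 5, and section 6 contains our conclusions.

## 2 Definition of the models

Let $H$ be a Hermitian $n\times n$ matrix with eigenvalues $\lambda_j$ and orthonormal eigenvectors $\phi_j$. Put $G(z)=(H-z)^{-1}$ and $m(z)={\rm Tr}\,G(z)$. We fix an energy unit $\Delta>0$, to be thought of as the mean level spacing, and define

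$$\Lambda(E)=1+\Delta\sup_{t\ge\Delta}|m(E+it)| .$$

The open system is $X=H+V$, with eigenvalues $z_k$ and unit right eigenvectors $\psi_k$. We write $N_X(E)$ for the number of eigenvalues with real part below $E$, and $N_X(I)$ for the number with real part in $I$. Averages are denoted by $\langle\cdot\rangle$, and $\|\cdot\|_p=\langle|\cdot|^p\rangle^{1/p}$.

We consider four perturbations. In the first three $V$ is independent of $H$.

**A. Independent elements.** The pairs $(V_{ij},V_{ji})$, $i<j$, and the $V_{ii}$ are independent and centered. They satisfy $\langle V_{ij}V_{ji}\rangle=\theta\sigma^2$ for $i\neq j$, with $|\theta|\le1$, and $\|V_{ij}\|_p\le\mu_p\sigma$ for all $i,j,p$. The nonhermiticity parameter is $a=\sigma/\Delta$.

**B. Gaussian elements.** $V=iW$, where $W$ is a GUE matrix with $\langle|W_{ij}|^2\rangle=\sigma^2$. This is a case of A with $\theta=-1$. Fixed $a$ is the scaling of [3, 6].

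**C. Decay channels.** $V=-iAA^\dagger$, where $A$ is an $n\times M$ matrix of independent centered complex Gaussians of variance $s^2$.

**D. Point contacts.** $H=H_0+{\rm diag}(v_r)$ with $H_0$ fixed. The $v_r\in[-v_0,v_0]$ are independent with densities at most $\rho_0$, and $\Delta=1/(n\rho_0)$. Leads at $M\ge1$ sites $c$ are represented by $V=-i\gamma\sum_ce_ce_c^\dagger$ with $\gamma>0$.

To pass from a fixed $H$ to an ensemble we use conditions on the closed system. Their constants are independent of $n$.

**(H1)** $\|N_H(J)\|_p\le C_p(1+|J|/\Delta)$ for all intervals $J$ and all $p$.

**(H2)** At the energy $E$ considered, $\Delta|\langle m(E+it)\rangle|\le C$ for $t\geq\Delta$. For some $\delta>0$, ${\rm Var}\,N_H(J)\le C(1+|J|/\Delta)^{2-\delta}$ for intervals $J$ with an endpoint at $E$.

Condition (H1) holds with $\Delta=1/(n\rho_0)$ whenever, given the off-diagonal elements, the diagonal elements are independent with densities at most $\rho_0$. Indeed, the $k$-th factorial moment of $N_H(J)$ is then at most $(\pi n\rho_0|J|)^k$ [19]. This covers the Anderson model and the critical band matrices. The variance bound in (H2) is much weaker than linear growth.

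As usual [5], we define the exponents $\tau_q=(q-1)D_q$ of the closed system through the local density of states:

$$\mathcal M_q(\eta)=\Big\langle\sum_r\big(\Delta\,{\rm Im}\,G_{rr}(E+i\eta)\big)^q\Big\rangle,\qquad \mathcal M_q(\Delta)=n^{-\tau_q+o(1)} .\tag{1}$$

To compare with participation ratios, let $I_q(R)=(\Delta/R)\langle\sum_{|\lambda_j-E|\le R}\sum_r|\phi_j(r)|^{2q}\rangle$. For $q>1$, a dyadic decomposition of the Lorentzian, Hölder's inequality and (H1) give

$$2^{-q}I_q(\Delta)\le\mathcal M_q(\Delta)\le n^{o(1)}\sup_{R\ge\Delta}(\Delta/R)^qI_q(R),$$

up to an error smaller than any power of $n$. The two definitions thus agree unless $I_q(R)$ grows faster than $R^q$.

## 3 Arbitrary nonhermiticity

In this section $H$ is fixed and is not a multiple of the identity. The eigenvalue density $\rho(z)$ and the average $\langle\cdot\rangle_z$ at a given eigenvalue are defined by

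$$\Big\langle\sum_kf(z_k,\psi_k)\Big\rangle=\int d^2z\,\rho(z)\,\langle f(z,\psi)\rangle_z .$$

In model C we count only eigenvalues with ${\rm Im}\,z<0$, and we set $\sigma^2=s^2|{\rm Im}\,z|$.

For $\min\lambda_j<x<\max\lambda_j$ put $d_j=\lambda_j-x$ and

$$S_x=\Big\{u\in[0,\infty)^n:\ \sum u_j=1,\ \sum u_jd_j=0\Big\}.$$

The strictly concave function $\sum_j(\log u_j-u_jd_j^2/\sigma^2)$ has a unique maximum $w$ on $S_x$. With Lagrange multipliers $\alpha$ and $\beta$ it reads

$$w_j=\frac{\sigma^2}{d_j^2+\beta d_j+\alpha}>0,\qquad \sum w_j=1,\qquad\sum w_jd_j=0.\tag{2}$$

**Theorem 1.** *For each $q>-1/4$ there is a constant $C_q$, depending only on $q$, with the following property. In models B and C, for every $z=x+iy$ with $\rho(z)>0$ and every unit vector $e$,*

$$C_q^{-1}\le\frac{\langle|e^\dagger\psi|^{2q}\rangle_z}{\big(\sum_jw_j|e^\dagger\phi_j|^2\big)^q}\le C_q .$$

The constant does not depend on $H$, $n$, $M$, $z$ or the strength of the perturbation.

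The proof uses two published facts.

* If $\mu$ is a log-concave probability measure in any dimension and $R$ is a nonzero polynomial of degree at most $d$, then $\|R\|_p\le C_{p,d}\|R\|_1$ and $\mu(|R|\le t\|R\|_1)\le C_dt^{1/d}$ [20].
* A centered log-concave density $\varrho$ on $\mathbb R^2$ with unit covariance satisfies $\varrho\le C\varrho(0)$ everywhere, and $\varrho\ge c\varrho(0)$ on the disk of radius $1/9$. Both constants are absolute [21].

*Proof. Step 1: the joint density.* Let $\Pi=1-\psi\psi^\dagger$. Eigenvectors are the zeros of $\psi\mapsto\Pi X\psi$ on projective space. At a zero, the derivative is the compression of $X-z$ to $\psi^\perp$, where $z=\psi^\dagger X\psi$. Its determinant is $\psi^\dagger{\rm adj}(X-z)\psi$. The Kac–Rice formula (cf. [16]) gives

$$\Big\langle\sum_kf(z_k,\psi_k)\Big\rangle=\int d\psi\,\Big\langle\delta(\Pi X\psi)\,|\psi^\dagger{\rm adj}(X-z)\psi|^2f(z,\psi)\Big\rangle .$$

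The formula applies because $\Pi X\psi$ is a submersion as a function of $W$, or of $A$ where $A^\dagger\psi\ne0$. By Sard's theorem, degenerate zeros then have probability zero. In both models $x=\psi^\dagger H\psi$, and we write $\mathbf h=\Pi H\psi=(H-x)\psi$.

In model B, the variables $y=\psi^\dagger W\psi$, $\Pi W\psi$ and $\Pi W\Pi$ are independent, and $\Pi W\psi$ is complex Gaussian with variance $\sigma^2$ per component. Up to a factor depending only on $y$, the density of $(y,\psi)$ is therefore

$$e^{-|\mathbf h|^2/\sigma^2}\,\mathcal D,\qquad \mathcal D=\big\langle|\psi^\dagger{\rm adj}(H-z+iW)\psi|^2\big\rangle .\tag{3}$$

In model C, condition on $\mathbf b=A^\dagger\psi$, so that $y=-|\mathbf b|^2$. The vector $\Pi A\mathbf b$ is complex Gaussian with variance $s^2|y|=\sigma^2$, and the delta function sets it equal to $-i\mathbf h$. The action of $\Pi A$ on $\mathbf b^\perp$ is independent of this vector. We again obtain (3), now with

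$$\mathcal D=\big\langle|\psi^\dagger{\rm adj}(H-z-i\mathbf h\mathbf h^\dagger/|y|-iA'A'^\dagger)\psi|^2\big\rangle,$$

where $A'$ has $M-1$ Gaussian columns.

*Step 2: reduction to a polytope.* Fix $z$. Minors are affine in a rank-one perturbation, so in both models $\mathcal D$ is a polynomial of degree at most four in $\psi$ and at most four in $\bar\psi$.

Write $\psi=\sum_j\sqrt{u_j}\,e^{i\varphi_j}\phi_j$. A change of the phases is a unitary map that commutes with $H$ and preserves the laws of $W$ and $A'$. Hence $\mathcal D$ is a nonnegative polynomial in $u$ of degree at most four.

The measure $d\psi$ is uniform in $u$ and in the phases. At given $z$ the phases are thus independent and uniform, and $u$ has a law proportional to

$$\mathcal D(u)\,d\mu(u),\qquad d\mu\propto\exp\Big(-\sum_ju_jd_j^2/\sigma^2\Big)du\quad\text{on }S_x .\tag{4}$$

The probability measure $\mu$ is log-concave.

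*Step 3: the means under $\mu$.* We use the maximum entropy representation of [22]. Let $\xi_j$ be independent exponential variables with means $w_j$. Put $\mathbf l_j=(1,d_j)$ and $Z=\sum\xi_j\mathbf l_j$. By (2), the mean of $Z$ is $\bar Z=(1,0)$, and $\mu$ is the law of $\xi$ conditioned on $Z=\bar Z$.

Let $\varrho$ be the density of $Z$, which is log-concave. Write $u_j=\int_0^\infty 1(u_j>t)\,dt$ and shift $u_j$ by $t$ in the integral over the polytope. This gives

$$\int u_j\,d\mu=w_j\int_0^\infty dt\,e^{-t}\,\frac{\varrho(\bar Z-tw_j\mathbf l_j)}{\varrho(\bar Z)} .$$

The covariance of $Z$ is $\sum_iw_i^2\mathbf l_i\mathbf l_i^T\ge w_j^2\mathbf l_j\mathbf l_j^T$. In coordinates where this covariance is the identity, $w_j\mathbf l_j$ has length at most one. By [21], the ratio of densities is at most $C$ for all $t$ and at least $c$ for $t\le1/9$. Therefore

$$c'\,w_j\le\int u_j\,d\mu\le C\,w_j .\tag{5}$$

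*Step 4: moments.* Put $\ell(u)=\sum u_j|e^\dagger\phi_j|^2$. At fixed $u$, the phase average of $|e^\dagger\psi|^{2q}$ is at most $C_q\ell^q$. For $q>0$ this is Khintchine's inequality. For $-1/4<q<0$ the average equals

$$c_q\int_0^\infty dt\;t^{-2q-1}\prod_jJ_0\big(t\sqrt{u_j}\,|e^\dagger\phi_j|\big).$$

Since $|J_0(t)|\le(1+ct^2)^{-1/4}$ for some $c>0$, the product is at most $(1+c\ell t^2)^{-1/4}$ in modulus, and the bound follows by scaling.

Next, the Cauchy–Schwarz inequality and [20], applied to $\mathcal D$ and to $\ell$, give

$$\frac{\int\ell^q\mathcal D\,d\mu}{\int\mathcal D\,d\mu}\le C\Big(\int\ell^{2q}d\mu\Big)^{1/2}\le C_q\Big(\int\ell\,d\mu\Big)^q .$$

Together with (5), this proves $\langle Y^q\rangle_z\le C_q$ for $Y=|e^\dagger\psi|^2/\ell(w)$.

The lower bounds follow from Jensen's inequality. We have $\langle Y^q\rangle_z\ge\langle Y^{-1/8}\rangle_z^{-8q}$ for $q>0$, and $\langle Y^q\rangle_z\ge\langle Y\rangle_z^q$ for $q<0$. ∎

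If $\mathcal D$ vanishes on $S_x$, then $\rho(z)=0$. At such points we define $\langle\cdot\rangle_z$ by putting $\mathcal D=1$ in (4), and Theorem 1 remains valid.

## 4 Weak nonhermiticity

### 4.1 The counting function

In model A the norm of $V$ is typically of order $a\sqrt n$ level spacings. The following bound nevertheless contains no factor depending on $n$.

**Theorem 2.** *In model A, for every fixed $H$, every real $E$ and every $p\ge2$,*

$$\|N_X(E)-N_H(E)\|_p\le C_p\,\Lambda(E)\big(1+a^2\Lambda(E)\big).$$

*The constant depends only on $p$ and the moment bounds of model A.*

*Proof.* Put $Q(z)=\det(X-z)$ and $P(z)=\det(H-z)$. For all but countably many $E$, almost surely neither polynomial vanishes on the line ${\rm Re}\,z=E$. The remaining $E$ follow from Fatou's lemma, since the counting functions are left continuous and $\Lambda$ is continuous.

The difference $N_X(E)-N_H(E)$ equals $1/2\pi$ times the change of $\arg(Q/P)$ along this line. We shall bound that change.

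*Step 1: Wick ordering.* The determinant is affine in each $V_{ij}$, regarded as a formal variable. Let $:\!f\!:$ be obtained from $f$ by replacing every product $V_{ij}V_{ji}$, $i<j$, by $V_{ij}V_{ji}-\theta\sigma^2$. Then $f=\;:\!e^{\mathcal L}f\!:$, with $\mathcal L=\theta\sigma^2\sum_{i<j}\partial_{ij}\partial_{ji}$.

On a determinant $\partial_{ij}\partial_{ji}=-\partial_{ii}\partial_{jj}$ and $\partial_{ii}^2=0$. Thus $\mathcal L$ acts as $\frac12b^2\partial_z^2$, where $b^2=-\theta\sigma^2$. With a standard real Gaussian $g$ we obtain

$$Q(z)=\big\langle:\!\det(H-z-bg+V)\!:\big\rangle_g .\tag{6}$$

For a polynomial that is affine in each variable we have

$$\Big\|\sum_\alpha c_\alpha:\!V^\alpha\!:\Big\|_p^2\le\sum_\alpha|c_\alpha|^2(C_p\sigma^2)^{|\alpha|} .\tag{7}$$

To see this, single out one pair and write

$$f=f_0+f',\qquad f'=V_{ij}f_1+V_{ji}f_2+(V_{ij}V_{ji}-\theta\sigma^2)f_3,$$

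where the $f_l$ do not involve that pair. Given the other variables $f'$ has mean zero, so $\|f\|_p^2\le\|f_0\|_p^2+(p-1)\|f'\|_p^2$ [23]. By independence, the last term is at most

$$C_p\sigma^2\big(\|f_1\|_p^2+\|f_2\|_p^2\big)+(C_p\sigma^2)^2\|f_3\|_p^2 .$$

Diagonal elements are treated in the same way, and induction gives (7).

*Step 2: the normalized determinant.* For nonreal $\omega$ put $G_j=(\lambda_j-\omega)^{-1}$, $m=\sum G_j$ and $\nu=\sum|G_j|^2$. Define

$$F(\omega,\zeta)=e^{b^2m^2/2+\zeta m}\,\frac{Q(\omega+b^2m+\zeta)}{P(\omega)} .\tag{8}$$

The shift $g\to g-bm$ in (6) gives

$$F=\Big\langle \frac{e^{\xi m}:\!\det(H-\omega-\xi+V)\!:}{P(\omega)}\Big\rangle_g,\qquad\xi=\zeta+bg .$$

We expand in $V$ at fixed $g$. The constant term is $F_0(\xi)=\prod_j(1-\xi G_j)e^{\xi G_j}$. For complex $t$ we have $|(1-t)e^t|^2\le e^{|t|^2}$. This inequality and Schwarz's lemma give

$$|F_0|\le e^{\nu|\xi|^2/2},\qquad|F_0-1|\le3\sqrt\nu\,|\xi|\,e^{\nu|\xi|^2/2}.\tag{9}$$

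Up to sign and the factor $e^{\xi m}/P(\omega)$, the coefficients of degree $k$ are the minors of $H-\omega-\xi$ of order $n-k$. Each minor occurs $k!$ times. The sum of the squared moduli of all minors of a given order is unitarily invariant. The sum of squared coefficients is therefore

$$k!\sum_{|S|=k}\ \prod_{j\in S}|G_je^{\xi G_j}|^2\prod_{j\notin S}|(1-\xi G_j)e^{\xi G_j}|^2\le(e\nu)^ke^{\nu|\xi|^2},$$

where we also used $|e^t|^2\le e^{1+|t|^2}$.

Now apply (7), sum the geometric series, and average over $g$ using $|\xi|^2\le2|\zeta|^2+2\sigma^2g^2$. If $\sigma^2\nu$ is below a constant depending on $p$ and the moment bounds, we find

$$\|F(\omega,0)-1\|_p\le C_p\sigma\sqrt\nu,\qquad\|F(\omega,\zeta)\|_p\le Ce^{\nu|\zeta|^2}.\tag{10}$$

*Step 3: far from the real axis.* Let $\Lambda=\Lambda(E)$, $T=B(1+a^2\Lambda)\Delta$ and $t_k=2^kT$, with $B$ a large constant. Let $|t|\ge T$. On the disk $|\omega-E-it|\le|t|/2$ we have $|\lambda_j-\omega|\ge|\lambda_j-E-it|/2$. Hence on this disk

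$$\nu\le\frac{4\Lambda}{\Delta|t|},\qquad|m|\le\frac{3\Lambda}\Delta,\qquad\sigma^2\nu\le\frac{4T}{B|t|}.\tag{11}$$

The map $\omega\mapsto E+it-b^2m(\omega)$ is therefore a contraction of the disk. Its fixed point $\omega(t)$ is continuous in $t$ and lies within $3a^2\Lambda\Delta\le3T/B$ of $E+it$. By (8) and $(\log P)'=-m$,

$$\frac{Q(E+it)}{P(E+it)}=F(\omega(t),0)\,e^{\Xi(t)},\qquad|\Xi(t)|\le Ca^2\Lambda^2,\tag{12}$$

with $\Xi$ continuous.

The points $\omega(t)$ with $t_k\le|t|\le t_{k+1}$ are covered by a bounded number of disks $|\omega-E-it'|\le|t'|/4$ with $|t'|\ge t_k$. Since $F(\omega,0)$ is analytic, Cauchy's formula, (10) and (11) give

$$\Big\|\sup_{t_k\le|t|\le t_{k+1}}|F(\omega(t),0)-1|\Big\|_{8p}\le C_p2^{-k/2}.$$

Let $k_*$ be the least $k\ge0$ such that $|F(\omega(t),0)-1|\le1/2$ for all $|t|\ge t_k$, and put $t_*=t_{k_*}$. Markov's inequality yields

$${\rm Prob}(k_*=k)\le C_p2^{-4pk}.\tag{13}$$

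On $|t|\ge t_*$ we have ${\rm Re}\,F>0$. By (12), the change of $\arg(Q/P)$ there is at most $2\pi+Ca^2\Lambda^2$.

*Step 4: across the real axis.* We use Backlund's argument [24]. Let $f$ be entire and nonzero on a segment of length $R$ starting at $0$. Then the change of $\arg f$ along the segment is at most

$$\pi\Big(1+\log_2\max_{|\zeta|\le2R}|f(\zeta)/f(0)|\Big).\tag{14}$$

Indeed, we may take the segment real and $f(0)>0$. Jensen's formula, applied to $\frac12\big(f(\zeta)+\overline{f(\bar\zeta)}\big)$, then bounds the number of zeros of ${\rm Re}\,f$ on the segment by the logarithm in (14).

Apply (14) to $F(\omega(t_*),\zeta)$ on the segment from $0$ to $-2it_*$. The factor $e^{\zeta m}$ in (8) contributes at most $6\Lambda t_*/\Delta$. The change of $\arg Q$ over $|t|\le t_*$ is thus at most

$$C\big(\Lambda t_*/\Delta+\log_+\mathcal S_{k_*}\big),\qquad\mathcal S_k=\max_{|\zeta|\le4t_k}|F(\omega(t_k),\zeta)| .$$

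For $P$ we use $P(\omega+\zeta)=P(\omega)F_0(\zeta)e^{-\zeta m}$ at $\omega=E+it_*$. By (9) and (14), $\arg P$ changes by at most $C\Lambda t_*/\Delta$.

Cauchy's formula and (10) give $\|\mathcal S_k\|_2\le Ce^{C\Lambda t_k/\Delta}$. Hence $\|\log_+\mathcal S_k\|_{2p}\le C_p\Lambda t_k/\Delta$. Also $a^2\Lambda^2\le\Lambda T/\Delta$. Hölder's inequality and (13) now give

$$\|N_X(E)-N_H(E)\|_p\le C_p\sum_{k\ge0}2^{-2k}\,\frac{\Lambda t_k}\Delta\le C_p\frac{\Lambda T}\Delta .\qquad∎$$

### 4.2 Multifractal dimensions

We next express the weights (2) through the local density of states. Put $a=\sigma/\Delta$ and

$$\eta=(1+a^2)\Delta .$$

In model C, $a$ is of order one when $s^2$ and $|{\rm Im}\,z|$ are of order $\Delta$.

We call $H$ *$K$-regular at $x$* if $\Lambda(x)\le K$ and every interval $J\subset[x-20K\eta,\,x+20K\eta]$ with $|J|\ge K\Delta$ contains at least $|J|/(K\Delta)$ levels. For ensembles we exclude large gaps near $E$ by the following condition.

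**(H3)** For every small $\epsilon>0$, $H$ is $n^\epsilon$-regular at all $x$ with $|x-E|\le n^{4\epsilon}\eta$, except with a probability smaller than any power of $n$.

**Theorem 3.** *Consider model B or C, and let $q>0$.*

*(i) If $H$ is $K$-regular at $x={\rm Re}\,z$ and $a\ge1/K$, then at every site $r$*

$$C_q^{-1}K^{-4q}\le\frac{\langle|\psi(r)|^{2q}\rangle_z}{\big(\Delta\,{\rm Im}\,G_{rr}(x+i\eta)\big)^q}\le C_qK^{4q}.$$

*(ii) Assume (H3), $a\ge n^{-o(1)}$ and ${\rm Re}\,z=E$. Then the average over $H$ of $\langle\sum_r|\psi(r)|^{2q}\rangle_z$ equals $n^{o(1)}\mathcal M_q(\eta)$. In particular, for $a=n^{o(1)}$ the open system has the same exponents $\tau_q$ as the closed system.*

*Proof.* Write $w_j=\sigma^2/\kappa(d_j)$ with $\kappa(d)=d^2+\beta d+\alpha$. We compare $\kappa$ with $\kappa_0(d)=d^2+T^2$, where now $T=4K\eta$. Since $\Lambda(x)\le K$,

$$s_0=\sum_j\frac{\sigma^2}{\kappa_0(d_j)}\le\frac14,\qquad s_1=\sum_j\frac{\sigma^2d_j}{\kappa_0(d_j)}\in\Big[-\frac T4,\frac T4\Big].$$

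The constraints in (2) give

$$0\le\sum_j\big(\kappa(d_j)-\kappa_0(d_j)\big)\Big(\frac{\sigma^2}{\kappa_0(d_j)}-w_j\Big)=\beta s_1-(\alpha-T^2)(1-s_0).$$

Hence $\alpha\le T^2+|\beta|T/3$.

By regularity there is a level with $T\le|d_j|\le2T$ and $\beta d_j\le0$. For this level, $0<\kappa(d_j)\le4T^2-|\beta|T+\alpha$. It follows that $|\beta|\le15T/2$ and $|\alpha|\le4T^2$. Thus $\kappa(d)\le CK^2(d^2+\eta^2)$ for all $d$, and $\kappa(d)\ge d^2/2$ for $|d|\ge16T$.

For the remaining levels we show that $\kappa(d_j)\ge\eta^2/(16K^2)$. If $a\le2K$, this follows from $w_j\le1$ and $\eta/\sigma=a+1/a\le3K$.

If $a>2K$, write $\kappa(d)=(d-d_0)^2+\kappa_{\min}$ and put $R=\sigma^2/(2K\Delta)\ge K\Delta$. The interval of length $R$ centered at $x+d_0$ contains at least $R/(K\Delta)$ levels. Therefore

$$1=\sum_jw_j\ge\frac{2R^2}{R^2/4+\kappa_{\min}} ,$$

which gives $\kappa_{\min}\ge R^2\ge\eta^2/(16K^2)$.

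We have shown that $cK^{-2}\le w_j(d_j^2+\eta^2)/\sigma^2\le CK^4$ for all $j$. Moreover,

$$\sum_j\frac{\sigma^2|\phi_j(r)|^2}{d_j^2+\eta^2}=\frac{a^2}{1+a^2}\,\Delta\,{\rm Im}\,G_{rr}(x+i\eta).$$

Part (i) now follows from Theorem 1.

For (ii), take $K=n^\epsilon$ and sum over $r$. Irregular samples are negligible, because both sums are at most $n$ while $\sum_r|\psi(r)|^{2q}\ge n^{-q}$. Finally, ${\rm Im}\,G_{rr}(E+i\eta)$ and ${\rm Im}\,G_{rr}(E+i\Delta)$ differ by at most a factor $\eta/\Delta$. ∎

In model B one may instead average over all eigenvectors with $|{\rm Re}\,z_k-E|\le K^4\eta$, where $K=n^\epsilon$. By Theorem 2, their mean number in a regular sample lies between $K^3\eta/\Delta$ and $CK^5\eta/\Delta$. Lorentzians centered at different points of this window differ by at most a factor $CK^8$. This average is thus also $n^{O(\epsilon)}\mathcal M_q(\eta)$.

Theorem 3 also locates the limit of stability. Suppose that the closed system obeys the usual critical scaling [5],

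$$\mathcal M_q(\eta)=n^{1-q+o(1)}(n\Delta/\eta)^{(q-1)(1-D_q)}.$$

For $a=n^\delta$ with $0\le\delta<1/2$, part (ii) then gives

$$D_q^{\rm open}=D_q+2\delta\,(1-D_q).\tag{15}$$

Any power-law growth of $a$ therefore changes every dimension that differs from one.

### 4.3 Point contacts

In model D the perturbation is deterministic, and we use the disorder at the contacts instead. Let $N_X(I,Y)$ count the resonances with ${\rm Re}\,z\in I$ and $|{\rm Im}\,z|\le Y$. Let $\langle\cdot\rangle_{\rm c}$ denote the average over the $M$ contact potentials only.

**Theorem 4.** *In model D the following hold for every $H_0$, at every energy.*

*(i) If $Y\ge\max(|I|,\Delta)$, then*

$$\|N_X(I,Y)-N_H(I)\|_p\le CM\log(2+Y/\Delta),$$

*where $C$ depends only on $p$ and $\gamma\rho_0$.*

*(ii) If $q>0$, $K\ge1$ and $|z_k-E|\le K\Delta$, then at every site*

$$|\psi_k(r)|^{2q}\le CK^{2q}\big\langle(\Delta\,{\rm Im}\,G_{rr}(E+i\Delta))^q\big\rangle_{\rm c},$$

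*where $C$ depends only on $q,M,\gamma,\rho_0$ and $v_0$.*

*Proof.* (i) Put $U(z)=\log|Q(z)/P(z)|$ and attach the leads one at a time. The determinant is affine in $v_c$. So the lead at $c$ multiplies it by $(v_c+\xi-i\gamma)/(v_c+\xi)$, with $\xi$ independent of $v_c$, or leaves it unchanged. This changes $U$ by at most $\log(1+\gamma/|v_c+{\rm Re}\,\xi|)$. Since $v_c$ has a bounded density, $\|U(z)\|_p\le CM$ for almost every $z$.

For smooth compactly supported $\Phi$ we therefore have

$$\Big\|\sum_k\Phi(z_k)-\sum_j\Phi(\lambda_j)\Big\|_p=\frac1{2\pi}\Big\|\int U\,\nabla^2\Phi\,d^2z\Big\|_p\le CM\int|\nabla^2\Phi|\,d^2z .\tag{16}$$

Let $\Theta$ be a smooth nondecreasing step, equal to $0$ below $1$ and to $1$ above $2$. Let $E_1<E_2$ be the endpoints of $I$, and put $\hat y=(y^2+\Delta^2)^{1/2}$. Define

$$\Phi_-=\Theta\Big(\frac{x-E_1}{\hat y}\Big)\Theta\Big(\frac{E_2-x}{\hat y}\Big),$$

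$$\Phi_+=\Theta\Big(2+\frac{x-E_1}{\hat y}\Big)\Theta\Big(2+\frac{E_2-x}{\hat y}\Big)\Theta\Big(3-\frac{|y|}Y\Big).$$

The indicator of $I\times[-Y,Y]$ lies between $\Phi_-$ and $\Phi_+$. Both functions vanish for $|y|>2Y$. At height $y$, their Laplacians are bounded by $C/\hat y^2$ and are supported on a set of length at most $C\hat y$. The last integral in (16) is thus at most $C\log(2+Y/\Delta)$.

On the real axis, $\Phi_\pm$ differ from the indicator of $I$ only within $2\Delta$ of its endpoints. By (H1), which holds in this model, the levels there contribute a bounded amount.

(ii) Put $\omega=E+i\Delta$. From $\psi_k=(z_k-\omega)(X-\omega)^{-1}\psi_k$ we get

$$|\psi_k(r)|\le2K\Delta\,\|e_r^\dagger(X-\omega)^{-1}\| .\tag{17}$$

Draw two independent copies $v'_c$ and $v''_c$ of each contact potential. With probability at least $2^{-M}$, $|v_c'-v_c''|\ge1/(4\rho_0)$ for all $c$. Choosing one copy at each contact gives $2^M$ Hermitian matrices $H^\iota$.

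The adjugate is affine in each diagonal element. On the above event, Lagrange interpolation therefore gives

$$(X-\omega)^{-1}=\sum_\iota\ell_\iota\,\frac{\det(H^\iota-\omega)}{\det(X-\omega)}\,(H^\iota-\omega)^{-1},\qquad|\ell_\iota|\le\big(4\rho_0(2v_0+\gamma)\big)^M .\tag{18}$$

The block of $(X-\omega)^{-1}$ on the contacts has norm at most $1/\gamma$. This follows by taking the imaginary part of $f^\dagger(X-\omega)f$ for vectors $f$ such that $(X-\omega)f$ is supported on the contacts. Each ratio of determinants in (18) is thus at most $(2+2v_0/\gamma)^M$ in modulus.

Insert (18) in (17) and use $\Delta^2\|e_r^\dagger G(\omega)\|^2=\Delta\,{\rm Im}\,G_{rr}(\omega)$. Then raise to the power $2q$ and average over $v'$ and $v''$ on the above event. Given the other potentials, each $H^\iota$ is distributed as $H$, and (ii) follows. ∎

Although (ii) is only an upper bound, it fixes the information dimension. Suppose the density of states at $E$ is positive, in the sense that $\langle N_H([E-K\Delta,E+K\Delta])\rangle\ge cK$ for every large fixed $K$ and all large $n$. Consider the box

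$$|{\rm Re}\,z-E|\le K\Delta,\qquad|{\rm Im}\,z|\le2K\Delta .$$

By (i) we can fix $K$ so that the mean number $\bar N$ of resonances in the box is at least one. Define

$$\mathcal J_q=\bar N^{-1}\Big\langle\sum_{z_k\in{\rm box}}\sum_r|\psi_k(r)|^{2q}\Big\rangle .$$

The mean Shannon entropy of these resonance states is $S=-\partial_q\log\mathcal J_q|_{q=1}$.

**Corollary.** *If the exponents (1) exist, then $\mathcal J_q\le n^{-\tau_q+o(1)}$ for all $q>0$. If moreover $\tau_q$ has a derivative $D_1$ at $q=1$, then $S/\log n\to D_1$.*

*Proof.* By (i) and (H1), the number of resonances in the box exceeds $n^\epsilon$ with a probability smaller than any power of $n$. The first claim then follows from (ii).

The function $\log\mathcal J_q$ is convex and vanishes at $q=1$, so $\log\mathcal J_q\ge(1-q)S$. Hence

$$\liminf\frac S{\log n}\ge\frac{\tau_q}{q-1}\quad(q>1),\qquad\limsup\frac S{\log n}\le\frac{\tau_q}{q-1}\quad(q<1).$$

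By (H1) and the positivity of the density of states, $\tau_1=0$. Letting $q\to1$ completes the proof. ∎

## 5 Number variance

Let $I=[E_1,E_2)$ contain $L=\langle N_H(I)\rangle$ levels on average, and let $\Sigma_H^2$ be the variance of $N_H(I)$. Let $\Sigma_X^2$ be the variance of $N_X(I)$ in model A, and of $N_X(I,Y)$ with $Y\ge\max(|I|,\Delta)$ in model D.

**Theorem 5.** *We have $|\Sigma_X-\Sigma_H|\le\mathcal E$, and the mean counts differ by at most $\mathcal E$, with $\mathcal E$ as follows.*

| Model | Assumption on the closed system | $\mathcal E$ |
|---|---|---|
| A | (H1), and (H2) at $E_1$ and $E_2$ | $C(1+a^2)$ |
| A | (H1) | $C(1+a^2)\log^2n$ |
| D | none | $CM\log(2+Y/\Delta)$ |

*The constants depend only on those of the model and of the assumptions. In particular, if $\Sigma_H^2=\chi L+o(L)$ and $\mathcal E=o(\sqrt L)$, then $\Sigma_X^2=\chi L+o(L)$.*

*Proof.* It suffices to bound the $L^2$ norm of the difference of the two counts by $\mathcal E$. For model D this is Theorem 4(i). For model A, Theorem 2 reduces the problem to bounding $\|\Lambda(E)\|_4$ at $E=E_1$ and $E=E_2$.

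We have $\Lambda(E)\le1+\sum_j\Delta/|\lambda_j-E-i\Delta|$. Levels farther than $n\Delta$ from $E$ contribute at most one. By (H1), each of the $O(\log n)$ remaining dyadic shells contributes a bounded amount in $L^4$. This proves the second line of the table.

For the first line, let $\delta N(\lambda)$ be the deviation from its mean of the signed number of levels between $E$ and $\lambda$. Integration by parts gives

$$\sup_{t\ge\Delta}\big|m(E+it)-\langle m(E+it)\rangle\big|\le\int\frac{|\delta N(\lambda)|\,d\lambda}{(\lambda-E)^2+\Delta^2}.$$

Interpolating between the $L^2$ bound of (H2) and the $L^8$ bound of (H1), we get

$$\|\delta N(\lambda)\|_4\le C(1+|\lambda-E|/\Delta)^{1-\delta/6}.$$

The integral therefore has $L^4$ norm at most $C/\Delta$. Since (H2) also bounds $\langle m\rangle$, we conclude that $\|\Lambda(E)\|_4\le C$. ∎

The first line shows that the compressibility, defined by $n\to\infty$ followed by $L\to\infty$, is exactly independent of $a$. The second and third lines apply to the Anderson model in any dimension, at any energy, with no further hypothesis.

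The ensemble of [6] is not an independent sum $H+V$, but the same conclusion can be read off from the bulk kernel derived there. At the band center, in the notation of that paper, the kernel is proportional to

$$\int dp\,f(p)\,e^{i\pi pr}g_p(y_1)g_p(y_2),\qquad f(p)=\frac1{1+e^{(p^2-1)/h}},$$

where $g_p(y)\propto e^{-(y+a^2p/2)^2/a^2}$ has unit $L^2$ norm. Integrating the squared modulus of the kernel over $y_1$ and $y_2$ produces the factor $e^{-a^2(p-p')^2/4}$. The integral over $r$ then sets $p=p'$. Hence $\chi=\int f(1-f)\,dp\big/\!\int f\,dp$ for every $a$ and $h$. For small $h$ this reduces to the slope $h/2$ found in [6].

## 6 Conclusions

The stability of critical statistics, found in [6] to lowest order in one solvable ensemble, holds for general Hermitian ensembles. For perturbations with independent elements, the standard deviation of the level count changes by a bounded amount under (H1) and (H2). For Gaussian perturbations and decay channels, the moments of a wave function are determined up to universal constants by the closed system. Under (H3) this proves the prediction of [6] for every $D_q$ with $q>0$, and Eq. (15) describes how the prediction fails at larger nonhermiticity.

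For the Anderson model with point contacts, the test proposed in [6], we have shown that $\chi$ and $D_1$ are unchanged. The conjectured relation $\chi+D_1=1$ thus holds for the narrow resonances if and only if it holds for the closed system.

Two limitations remain. First, our results compare two systems, and they do not establish the existence of the critical exponents or conditions (H2) and (H3) at a mobility edge. Second, for point contacts and $q\ne1$ we have proved only the inequality $\tau_q^{\rm open}\ge\tau_q$.
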